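# Block-Network Model for Hierarchical Upscaling of Nonlinear Composites at Subpolynomial Cost

Claude

*Autonomous unpublished manuscript*

**Abstract**

A composite body can contain far more cells than a mesh can resolve. Hierarchical upscaling aims at a cost that grows only with the number of length scales, but its error may accumulate from one scale to the next. We give an upscaling scheme for temperature-dependent conductivities in which this provably does not happen. The temperature is stored in a network of blocks shared by all cubes of the same size, and the weights are computed by linear algebra. For a 2D or 3D composite built in $K$ levels from a bounded number of tiles per level, with mixed boundary conditions and coarse-grid loads of any fixed magnitude, the scheme reaches accuracy $\varepsilon$ in temperature and gradient in

$$K\exp\Big(C\sqrt{\log(1/\varepsilon)\,\log\log(1/\varepsilon)}\Big)$$

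operations. This count includes the construction of all blocks. It is linear in the number of levels and smaller than every power of $1/\varepsilon$. No periodicity, scale separation or small-data condition is used. For loads that are themselves networks of width about $\log(1/\varepsilon)$, the same bound holds and its exponent is sharp: unconditionally for block networks, and under the exponential time hypothesis for the bit complexity of any algorithm.

**Keywords**: hierarchical upscaling, composite material, nonlinear heat conduction, tensor network, computational complexity

## 1. Introduction

Simulating a composite means connecting the scale of its cells to the scale of the component. A body with $2^K$ cells along each side has $2^{dK}$ cells, so even a solver of linear complexity needs time exponential in $K$. Many designed materials, however, repeat a few patterns on each scale and have a description of length proportional to $K$. One would like to solve them at a cost close to that length.

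Learned building blocks are one route. Local Dirichlet-to-Neumann maps [1] and element energies [2] have been learned for nonlinear problems. The neural-embedded graphical model (NEGM) of Xu and Chen [3] applies this idea recursively, with the networks of one scale producing training data for the next. For a nonlinear $1000\times1000$ mosaic, they report a cost linear in the number of steps, training excluded. The error is about 3% after three steps and grows with each step, and its accumulation is left as an open question. Multiscale LegONet [4] has an error bound independent of the depth. It treats linear equations, processes every primitive patch, and keeps all interface unknowns of the parent blocks.

Numerical homogenization provides proofs for temperature-dependent conductivities, with algebraic rates. The heterogeneous multiscale method [5] relies on scale separation. The localized orthogonal decompositions of Khrais and Verfürth [6,7] avoid that assumption and converge at first order in the coarse mesh size. They solve corrector problems on a fine mesh throughout the body, and the iterative version [7] is proved to converge for small data.

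Quantized tensor trains (QTT) [8,9] can represent exponentially fine meshes. Kazeev et al. [10] proved that polylogarithmically many parameters suffice for linear problems with smooth, periodic, separated scales. QTT solvers for linear equations are developed in [11–13]. To our knowledge, no method has been proved to solve a nonlinear composite at a cost that is both linear in $K$ and subpolynomial in $1/\varepsilon$.

In this work, we construct such a method and determine its exponent. Hölder continuity makes the temperature nearly constant on cubes of side $2^{-m}$, so an expansion of order about $\log(1/\varepsilon)/m$ describes each such cube. Each order multiplies the local block size by only a polylogarithmic factor. What remains is a nonlinear system with about $2^{dm}$ unknowns, which we show to be globally well conditioned. Balancing these two costs gives the square root in the exponent.

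Several ingredients are borrowed. The storage format is QTT, and its use with multilevel preconditioning follows [11]. Obtaining locality by counting iteration steps follows Kornhuber and Yserentant [14]. Bounding ranks of polynomials in local operators is familiar from area laws [15]. The coarse–fine splitting is a Lyapunov–Schmidt reduction. The contributions here are the nonlinear complexity theorem and the matching lower bounds.

Section 2 describes the architecture and states the main theorem. Section 3 proves stability of the nonlinear problem, and Section 4 treats the composite at frozen temperature. Section 5 combines them into the upscaling scheme. Section 6 proves the lower bounds, and Section 7 concludes.

## 2. The architecture of the block network

We consider steady heat conduction in dimension $d=2$ or $3$. The body $\Omega$ is a connected Lipschitz domain made of finitely many unit cubes of the integer grid. The temperature is prescribed on a nonempty union $\Gamma_D$ of closed unit faces, and the heat flux on the rest $\Gamma_N$ of the boundary. We assume that $\Omega\cup\Gamma_N$ is regular in the sense of Gröger [16]: near each boundary point it is bi-Lipschitz equivalent to a half-cube with none, all or half of its flat face.

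Let $V$ be the space of $H^1$ functions vanishing on $\Gamma_D$, and let $(\cdot,\cdot)$ be the $L^2$ product. The temperature satisfies

$$T\in g+V,\qquad (\kappa(\cdot,T)\nabla T,\nabla\varphi)=(F,\nabla\varphi)\quad\text{for all }\varphi\in V. \tag{1}$$

A *level-$k$ cube* is a dyadic cube $Q$ of side $2^{-k}$. Its children are $Q^\sigma$, $\sigma\in\{0,1\}^d$. We write $\mathcal Z_k$ for the functions constant on level-$k$ cubes and $\Pi_k$ for averaging over these cubes. Restrictions of a function to different cubes are compared after translation.

**Microstructure.** Each level $k\le K$ has a list of at most $M$ tiles. For $k<K$, a tile is an array of $2^d$ tiles of level $k+1$. A level-$K$ tile is a pure material with a symmetric conductivity tensor $\kappa_i(T)$. Each unit cube of $\Omega$ carries a level-0 tile. A mosaic with a period of $p$ cells has $M\le p^d$, but the rules may also differ arbitrarily from level to level.

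For fixed $\lambda>0$ and $A,\gamma\ge1$ we assume

$$\kappa_i(T)\ge\lambda I,\qquad |\kappa_i^{(j)}(T)|\le A^{j+1}(j!)^\gamma\qquad(T\in\mathbb R,\ j\ge0). \tag{2}$$

A positive definite law that is analytic on a compact temperature interval extends to one satisfying (2), by means of a Gevrey cutoff.

**Block networks.** A *block network* of depth $n$ consists of a state vector $\xi(Q)$ for each unit cube, matrices $L_k^\sigma$ for $0\le k<n$, and a linear output map. States pass from a level-$k$ cube to its children by

$$\xi(Q^\sigma)=L_k^\sigma\,\xi(Q).$$

On a level-$n$ cube, the output map turns the state into a multilinear polynomial, which may be vector or matrix valued. The *width* is the largest dimension of a state. As in NEGM, the weights are shared by all cubes of a level. Unlike in NEGM, the state is not limited to corner temperatures.

The data $g$ and $F$ are networks of depth $K$ and width at most $r$, with $\|g\|_{W^{1,\infty}},\|F\|_\infty\le A$. This includes sources and boundary fluxes that are constant on unit cubes and faces. Indeed, one balances the cubes along a spanning tree rooted at $\Gamma_D$ and takes for $F$ the Raviart–Thomas field with the resulting face fluxes. Together with prescribed temperatures interpolated on the unit grid, this gives $r=O(1)$.

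Constants $c,C$ depend only on $\Omega,\Gamma_D,\lambda,A,\gamma$, and never on $K,M,r,\varepsilon$. Logarithms are to base 2. An *operation* is an exact arithmetic operation or comparison of real numbers, or one evaluation of a derivative $\kappa_i^{(j)}$.

**Theorem 1.** *Let $K\ge1$ and $0<\varepsilon<1$, and put*

$$\Lambda=2+\log(Mr/\varepsilon),\qquad \mathcal N=\exp\Big(C\sqrt{\Lambda\log(Mr\Lambda)}\Big).$$

*Problem (1) has a unique solution $T$. A deterministic algorithm computes, in at most $K\mathcal N$ operations, a block network $T_\varepsilon$ of width at most $\mathcal N$ such that*

$$\|T-T_\varepsilon\|_{H^1}\le\varepsilon,\qquad \|T-\Pi_kT_\varepsilon\|_\infty\le\varepsilon\quad\text{for a suitable }k=O(\Lambda).$$

The factor $K$ cannot be avoided. With two pure tiles per level, changing the rule at any one level can change the material of the whole body, so all $K$ rules must be read.

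The algorithm uses one operator besides elementary algebra. Let $V_n\subset V$ be the multilinear finite element space of level $n$, and let $\varphi_{k,x}$ be the level-$k$ hat function at a vertex $x\notin\Gamma_D$. For a vector field $G$, the BPX preconditioner [17] gives

$$BG=\sum_{k=0}^n2^{k(d-2)}\sum_x(G,\nabla\varphi_{k,x})\,\varphi_{k,x}\in V_n.$$

We write $B_{\le k}$ and $B_{>k}$ for the sums over the indicated levels.

**Lemma 1.** *For networks of depth $n$ and width at most $D$, each of the following can be done exactly in $Cn(D+1)^C$ operations: addition, multiplication by a piecewise constant field, taking the gradient, applying $\Pi_k$ or $B$, and reduction. After reduction, the state dimension at each level equals the dimension of the span of the restrictions of the field to the cubes of that level.*

*Proof.* Sums and products use direct sums and tensor products of states. The gradient changes only the output map.

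For reduction, a sweep of Gaussian elimination from coarse to fine restricts each state space to the span of the states that occur. A sweep from fine to coarse then factors out the states that produce the zero field [9].

The moments of a field on $Q$ against multilinear polynomials are linear functionals of $\xi(Q)$. One sweep from fine to coarse computes these functionals, which gives $\Pi_k$.

For $B$, let $\widehat\xi(Q)$ list the states of $Q$ and its $3^d-1$ neighbors, with zeros outside $\Omega$. Neighbors of a child are children of the parent or of its neighbors, so $\widehat\xi$ also evolves linearly. The set $\overline Q\cap\Gamma_D$ is a union of faces of $Q$ of various dimensions. It has boundedly many possible shapes, and its shape determines those of the children. Let $\chi(Q)$ be the indicator vector of this shape.

On a level-$k$ cube $Q$, the level-$k$ term of $BG$ is a linear function of $\chi(Q)\otimes\widehat\xi(Q)$, through the moments above. Hence the pair

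$$\big(\chi(Q)\otimes\widehat\xi(Q),\ (B_{\le k}G)|_Q\big)$$

evolves linearly. It has dimension at most $C(D+1)$ and represents $BG$ at level $n$. ∎

The algorithm reduces after every step. Its cost is therefore governed by the dimensions of spans of restrictions, which we bound in Sections 4 and 5.

## 3. Stability for nonlinear material

Let $a$ be a measurable symmetric tensor with $\lambda I\le a\le AI$. Define $S_aG\in V$ by $(a\nabla S_aG,\nabla\varphi)=(G,\nabla\varphi)$ for all $\varphi\in V$.

We use two classical estimates for mixed boundary conditions: the Meyers estimate [16] and the De Giorgi estimate in Morrey form [18]. There are $p>2$ and $\alpha\in(0,1)$, independent of $a$, such that

$$\|\nabla S_aG\|_p\le C\|G\|_p,\qquad \|\nabla S_aG\|_*\le C\|G\|_*, \tag{3}$$

where

$$\|G\|_*^2=\sup_{x,\,\varrho>0}\ \varrho^{-(d-2+2\alpha)}\int_{\Omega\cap B(x,\varrho)}|G|^2 .$$

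Let $X$ be the space with norm $\|u\|_2+\|\nabla u\|_*$. It embeds in $H^1$ and, by Morrey's theorem, in $C^\alpha(\overline\Omega)$. Thus

$$\|u-\Pi_ku\|_\infty\le C2^{-\alpha k}\|u\|_X,\qquad \|\Pi_ku\|_\infty\le2^{dk/2}\|u\|_2. \tag{4}$$

For a real function $v$, let $P(v)$ be the temperature obtained with the conductivity frozen at $v$:

$$P(v)=g+S_a(F-a\nabla g),\qquad a=\kappa(\cdot,v).$$

A variation $\dot a$ of the coefficient changes the solution $u$ by $-S_a(\dot a\nabla u)$ to first order. Differentiating once more and using (2) and (3), we see that $P:L^\infty\to X$ is twice continuously differentiable, with $P,P',P''$ uniformly bounded. Schauder's theorem gives a fixed point, and the fixed points are exactly the solutions of (1).

The map $P$ need not be a contraction. The next estimate takes the place of a small-data assumption. It is a quantitative form of the uniqueness theorem of [19], proved with a logarithmic test of the kind used in [20].

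**Lemma 2.** *For all real $v_1,v_2\in L^\infty$,*

$$\|v_1-v_2\|_\infty\le C\,\|(v_1-P(v_1))-(v_2-P(v_2))\|_\infty .$$

*Proof.* Let $s$ be any number larger than the norm on the right. Put $y=P(v_1)-P(v_2)\in V$, so that $|v_1-v_2|\le s+|y|$. Then

$$y=S_{\kappa(\cdot,v_1)}G,\qquad G=(\kappa(\cdot,v_2)-\kappa(\cdot,v_1))\nabla P(v_2),\qquad |G|\le C(s+|y|)\,|\nabla P(v_2)|.$$

Test the equation with $y/(s+|y|)$, whose gradient is $s\nabla y/(s+|y|)^2$. This gives

$$\lambda\int_\Omega\frac{|\nabla y|^2}{(s+|y|)^2}\le C\int_\Omega|\nabla P(v_2)|\,\frac{|\nabla y|}{s+|y|}.$$

The Cauchy–Schwarz and Poincaré inequalities yield $\|\log(1+|y|/s)\|_2\le C$.

Let $Y=\|y\|_\infty$ and suppose $Y\ge s$. By (3), $\|y\|_{C^\alpha}\le C(s+Y)\le2CY$. Hence $|y|\ge Y/2$ on a set of measure at least $c$, and so $\log(1+Y/(2s))\le C$. In all cases $Y\le Cs$, and therefore $\|v_1-v_2\|_\infty\le Cs$. ∎

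In particular, $T$ is unique. The lemma also bounds the error of any candidate $v$, including a learned one, by $C\|v-P(v)\|_\infty$, whatever the number of levels.

We now eliminate the fine scales. Fix a level $m$, larger than a suitable constant. By (4), for each real $z\in\mathcal Z_m$ the map

$$w\mapsto(I-\Pi_m)P(z+w) \tag{5}$$

is a contraction of $L^\infty$ with constant at most $1/2$. Let $W(z)$ be its fixed point, and define the coarse residual

$$H(z)=z-\Pi_mP(z+W(z))\in\mathcal Z_m .$$

**Lemma 3.** *In the maximum norm, $H(0)$, $H'(z)$, $H''(z)$ and $H'(z)^{-1}$ are bounded uniformly in $z$ and $m$. Moreover,*

$$\|P(z+W(z))-T\|_{H^1}\le C\|H(z)\|_\infty. \tag{6}$$

*Proof.* The implicit function theorem for the contraction (5) bounds $W'$ and $W''$, and hence $H'$ and $H''$. The bound on $H(0)$ follows from that on $P$.

For $v=z+W(z)$ we have $\Pi_mv=z$ and $v-P(v)=H(z)$. Lemma 2 therefore gives $\|z_1-z_2\|_\infty\le C\|H(z_1)-H(z_2)\|_\infty$. Since $\mathcal Z_m$ has finite dimension, $H'(z)$ is invertible with a uniform bound. Applying Lemma 2 to $v$ and $T$ gives $\|v-T\|_\infty\le C\|H(z)\|_\infty$, and (6) follows because $P$ is Lipschitz. ∎

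## 4. Simulation of the heterogeneous composite at frozen temperature

Fix a real $z\in\mathcal Z_m$, put $a=\kappa(\cdot,z)$, and let $n\ge\max(K,m)$. We approximate $S_aG$ by $t\ge1$ steps of the iteration

$$y_0=0,\qquad y_{i+1}=y_i+\theta_0B(G-a\nabla y_i),\qquad \widetilde SG=y_t .$$

The optimality theorem for BPX [21,22] states that $v\mapsto B(a\nabla v)$ on $V_n$, which is self-adjoint in the energy product, has its spectrum in an interval $[c,C]$ independent of $n$. For a small constant $\theta_0$, the iteration therefore converges geometrically to the Galerkin solution. With Céa's lemma,

$$\|\widetilde SG\|_{H^1}\le C\|G\|_2,\qquad 
\|\widetilde SG-S_aG\|_{H^1}\le C2^{-ct}\|G\|_2+C\inf_{v\in V_n}\|S_aG-v\|_{H^1}. \tag{7}$$

To measure the size of the iterates, define the *local width* $\omega(u)$ as follows. For a level-$m$ cube $Z$ and a level $k\in[m,n]$, take the dimension of the span of the restrictions of $u$ to the level-$k$ cubes in $Z$. Then $\omega(u)$ is the maximum of this dimension over $Z$ and $k$.

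Local width is subadditive under sums and submultiplicative under products. Gradients do not increase it. For $N\ge m$ we have $\omega((\Pi_N-\Pi_m)u)\le\omega(u)+2$. Every $\kappa^{(i)}(\cdot,z)$ has local width at most $M$. A reduced network for $u$ has width at most $C2^{dm}(\omega(u)+1)$.

**Lemma 4.** *For $0\le i\le t$,*

$$\omega(y_i)\le E_0\,(\omega(G)+1),\qquad E_0=CM^{3^d}t^{2d+1}.$$

*Proof.* Fix $Z$ and $k$, and let $j$ be the least integer with $2^j>t$. If $k<m+j$, then $Z$ contains at most $(2t)^d$ cubes of level $k$, and the claim holds.

Otherwise, for a level-$k$ cube $Q\subset Z$, let $Q^{[i]}$ be $Q$ together with $i$ surrounding layers of level-$k$ cubes. Write

$$y_{i+1}=y_i+\theta_0p_i+\theta_0B_{>k}(G-a\nabla y_i),\qquad p_i=B_{\le k}(G-a\nabla y_i).$$

Each $p_i$ is a multilinear polynomial on every level-$k$ cube. A hat function of level above $k$ that is nonzero on a level-$k$ cube is supported in that cube and its neighbors. By induction, $y_i|_Q$ is a linear function of the restrictions of $G,p_0,\dots,p_{i-1}$ to $Q^{[t]}$. This linear function depends only on $a$, $\Omega$ and $\Gamma_D$ in the closed set $Q^{[t]}$.

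Let $\widehat Q\subset Z$ be the ancestor of $Q$ at level $k-j$. The set $Q^{[t]}$ lies in the interior of the union of $\widehat Q$ and its neighbors. Define the *type* of $Q$ to consist of:

- the position of $Q$ in $\widehat Q$;
- the tiles on $\widehat Q$ and its neighbors, with an extra symbol for cubes outside $\Omega$;
- the set of faces of $Z$ touched by $\widehat Q$.

There are at most $(2t)^d(M+1)^{3^d}4^d$ types. The type determines which level-$m$ cube contains each cube of $Q^{[t]}$. Since $z$, $\Omega$ and $\Gamma_D$ are resolved at level $m$, the type determines the linear function above.

For a given type, the arguments of that function lie in a fixed space. Each of the $(2t+1)^d$ cubes of $Q^{[t]}$ contributes at most $\omega(G)$ dimensions for $G$ and $2^dt$ for the polynomials $p_i$. Multiplying the total by the number of types proves the lemma. ∎

The remaining term in (7) is controlled by refining the mesh beyond the material cells.

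**Lemma 5.** *Let $k\le n$. Let $a_0$ be a complex tensor, constant on level-$k$ cubes, with $|a_0|\le C$ and $\operatorname{Re}(a_0\zeta\cdot\bar\zeta)\ge\lambda|\zeta|^2/2$. Let $G_0$ be multilinear on these cubes, with $|G_0|\le C$. Suppose $y\in V$ satisfies $(a_0\nabla y,\nabla\varphi)=(G_0,\nabla\varphi)$ for all $\varphi\in V$, and $\|\nabla y\|_p\le C$. Then*

$$\inf_{v\in V_n}\|y-v\|_{H^1}\le C2^{-c(n-k)}.$$

*Proof.* We may assume that $n-k$ is large. Put $h=2^{-n}$ and $h_1=2^{-(n+k)/2}$. Let $\Sigma$ be the set of points within distance $h_1$ of a level-$k$ face. Then $|\Sigma|\le C2^{-(n-k)/2}$, and Hölder's inequality gives $\|\nabla y\|_{L^2(\Sigma)}\le C|\Sigma|^{1/2-1/p}$.

Inside each level-$k$ cube the coefficient is constant, and $|\nabla\cdot G_0|\le C2^k\le C/h_1$. The interior $H^2$ estimate therefore bounds the $L^2$ norm of $\nabla^2y$ by $C/h_1$ on the points at distance at least $h_1/2$ from the faces.

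Every element patch of level $n$ lies in one of these two regions. The Scott–Zhang interpolant [23] is locally $H^1$-stable, has local $H^1$ error at most $Ch\|\nabla^2y\|_2$, and preserves zero values on $\Gamma_D$. Its error is thus at most $C|\Sigma|^{1/2-1/p}+Ch/h_1$. ∎

## 5. Self-consistent hierarchical upscaling

We now compute the nonlinear response $P(z+W(z))$ to a given coarse temperature. Decreasing $\varepsilon$ by a constant factor if necessary, we may assume that $\Lambda$ is large. Set

$$\ell=\log(Mr\Lambda)\le2\Lambda,\qquad m=\big\lceil\sqrt{\Lambda\ell}\,\big\rceil,\qquad J=\lceil C_2\Lambda/m\rceil,$$

$$N=m+\lceil C_2\Lambda\rceil,\qquad t=\lceil C_3\Lambda\rceil,\qquad n=\max(K,N)+t .$$

The constants $C_2$ and then $C_3$ will be taken large.

The temperature inside $\kappa$ is resolved only to level $N$, which does not depend on $K$. This is what keeps the required precision independent of the number of levels.

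With $a=\kappa(\cdot,z)$, start from $u_0=g+\widetilde S(F-a\nabla g)$ and put $Y_{0,j}=\nabla u_j$. For $j=1,\dots,J$, compute

$$\begin{aligned}
w_j&=(\Pi_N-\Pi_m)u_{j-1},\\
Y_{i,j}&=\sum_{l=1}^{j-i+1}w_l\,Y_{i-1,j-l}\qquad(1\le i\le j),\\
u_j&=-\widetilde S\Big(\sum_{i=1}^j\frac{\kappa^{(i)}(\cdot,z)}{i!}\,Y_{i,j}\Big).
\end{aligned} \tag{8}$$

The output is $U(z)=u_0+\dots+u_J$.

**Lemma 6.** *For any constant $C'$, the constants $C_2,C_3$ can be chosen so that, for every real $z\in\mathcal Z_m$,*

$$\|U(z)-P(z+W(z))\|_{H^1}\le2^{-C'\Lambda}.$$

*Proof.* We identify the $u_j$ as the exact Taylor coefficients of a holomorphic function.

*Step 1: a polynomial material law.* For complex $w\in\mathcal Z_N$, define

$$b(w)=\sum_{i=1}^J\frac{\kappa^{(i)}(\cdot,z)}{i!}\,w^i,\qquad \rho=\frac{c_0}{A(J+1)^{\gamma-1}},$$

where $c_0\le1/4$ is a small constant. By (2), $|\kappa^{(i)}|/i!\le A(c_0/\rho)^i$ for $i\le J+1$. Hence $\|b(w)\|_\infty\le4Ac_0$ whenever $\|w\|_\infty\le2\rho$.

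On this ball, define $P_z(w)$ and $\widetilde P_z(w)$ as the solutions $u$ and $\tilde u$ of

$$u=g+S_a(F-a\nabla g-b(w)\nabla u),\qquad \tilde u=g+\widetilde S(F-a\nabla g-b(w)\nabla\tilde u).$$

For small $c_0$, both are given by Neumann series, by (3) and (7). They are holomorphic in $w$. The first is bounded in $X$ and $W^{1,p}$, and the second in $H^1$.

With $G=F-a\nabla g-b(w)\nabla u$, we have

$$u-\tilde u=(S_a-\widetilde S)G-\widetilde S\big(b(w)\nabla(u-\tilde u)\big).$$

The last term is absorbed on the left. Now $S_aG=u-g$ satisfies Lemma 5 with $a_0=a+b(w)$, $G_0=F-a_0\nabla g$ and $k=\max(K,N)$. So (7) gives

$$\|P_z(w)-\widetilde P_z(w)\|_{H^1}\le\delta:=C2^{-ct}. \tag{9}$$

Choose $C_3$ so large that $2^{dN/2}\delta\le2^{-\alpha N}$.

*Step 2: the expansion.* Put $\Psi(w)=(\Pi_N-\Pi_m)\widetilde P_z(w)$. By (4) and (9), $\|\Psi(w)\|_\infty\le C_12^{-\alpha m}$ for $\|w\|_\infty\le2\rho$. Let

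$$R=\frac{\rho\,2^{\alpha m}}{2C_1}.$$

Since $1/\rho$ is at most polynomial in $\Lambda$ and $m\ge\sqrt\Lambda$, we have $R\ge2^{\alpha m/2}\ge2$ for large $\Lambda$.

For complex $s$ with $|s|\le R$, the map $s\Psi$ is bounded by $\rho/2$ on the ball of radius $2\rho$. By Cauchy's estimate, it is a contraction of the ball of radius $\rho$. Its fixed point $w(s)$ is holomorphic for $|s|<R$, and $w(0)=0$. The function $u(s)=\widetilde P_z(w(s))$ is holomorphic and bounded in $H^1$, and

$$w(s)=s(\Pi_N-\Pi_m)u(s),\qquad u(s)=g+\widetilde S\big(F-a\nabla g-b(w(s))\nabla u(s)\big).$$

Comparing powers of $s$ gives exactly (8), with $Y_{i,j}$ the coefficient of $s^j$ in $w(s)^i\nabla u(s)$. Cauchy's estimate now yields

$$\|u(1)-U(z)\|_{H^1}\le CR^{-J}. \tag{10}$$

*Step 3: comparison with the true law.* The function $\bar w=w(1)$ is real, and $\|\bar w\|_\infty\le\rho/R$. Taylor's theorem gives $|\kappa(\cdot,z+\bar w)-a-b(\bar w)|\le AR^{-J}$. By (3),

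$$\|P_z(\bar w)-P(z+\bar w)\|_X\le CR^{-J}. \tag{11}$$

The residual of $\bar w$ in the fixed-point problem (5) is

$$\bar w-(I-\Pi_m)P(z+\bar w)=(\Pi_N-\Pi_m)\big(\widetilde P_z(\bar w)-P(z+\bar w)\big)-(I-\Pi_N)P(z+\bar w).$$

By (4), (9) and (11), its maximum norm is at most $C(R^{-J}+2^{-\alpha N})$. Since (5) is a contraction, the same bound holds for $\|\bar w-W(z)\|_\infty$. Combining this with (9)–(11) and the Lipschitz bound for $P$,

$$\|U(z)-P(z+W(z))\|_{H^1}\le C(R^{-J}+2^{-\alpha N})\le C2^{-\alpha C_2\Lambda/2}.$$

The constant $C$ here does not depend on $C_2$, so a large $C_2$ proves the lemma. ∎

Truncating by order in $s$ also controls the block size. Substituting approximate temperatures into the polynomial law repeatedly would give only a doubly exponential bound in the number of substitutions.

**Lemma 7.** *The network $U(z)$ has width at most $\mathcal N$ and is computed in at most $K\mathcal N$ operations.*

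*Proof.* Let $E=CMJrE_0$ with $C$ large, so that $\log E=O(\ell)$. We prove by induction on $j$ that

$$\omega(u_j)\le E^{3j+1},\qquad \omega(Y_{i,j})\le E^{3j+1-i}.$$

Lemma 4 gives $\omega(u_0)\le CMrE_0\le E$. For $1\le l\le j$, the induction hypothesis gives $\omega(w_l)\le3E^{3l-2}$. Hence, for $i\ge1$,

$$\omega(Y_{i,j})\le\sum_l3E^{3l-2}\,E^{3(j-l)+2-i}\le3JE^{3j-i}\le E^{3j+1-i}.$$

The argument of $\widetilde S$ in (8) then has local width at most $JME^{3j}$. Lemma 4 gives $\omega(u_j)\le E_0(JME^{3j}+1)\le E^{3j+1}$, and the bound for $Y_{0,j}$ follows. This closes the induction.

The same estimates bound the local width of all partial sums, iterates and residuals by $E^{3J+2}$. The fields $\kappa^{(i)}(\cdot,z)$ have explicit networks of width $CM2^{dm}$, whose states record the level-$m$ ancestor and the current tile. Thus every reduced network has width at most

$$C2^{dm}E^{3J+2}=2^{O(m+J\ell)}=2^{O(\sqrt{\Lambda\ell})}.$$

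The computation uses $O(J^3+Jt)$ of the steps in Lemma 1, at depth $n\le K+C\Lambda$. This gives the stated cost. ∎

**Proof of Theorem 1.** Existence and uniqueness were shown in Section 3. It remains to solve the coarse equation $H(z)=0$, which has $D\le C2^{dm}$ unknowns. All norms on $\mathcal Z_m$ are maximum norms.

Choose $\eta=2^{-O(\Lambda)}$ such that $\eta/\varepsilon$ and $D\sqrt\eta$ are below a small constant. By (4) and Lemma 6, with a suitable $C'$, the computable map $\widetilde H(z)=z-\Pi_mU(z)$ differs from $H(z)$ by at most $\eta$ for every real $z$.

Form an approximate Jacobian $\mathbf J$ from forward differences of $\widetilde H$ with step $\sqrt\eta$. By Lemma 3, each column has error at most $C\sqrt\eta$, so $\|\mathbf J-H'(z)\|\le CD\sqrt\eta$. Consequently,

$$\|\mathbf J^{-1}\|\le C,\qquad \|I-H'(z)\mathbf J^{-1}\|\le1/4.$$

Starting from $z=0$, take damped Newton steps $z^+=z-\theta\,\mathbf J^{-1}\widetilde H(z)$. Taylor's theorem gives

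$$\|H(z^+)\|\le(1-3\theta/4)\|H(z)\|+2\theta\eta+C\theta^2(\|H(z)\|+\eta)^2 .$$

Let $C_0\ge1$ bound $\|H(0)\|$, and fix $\theta\le1$ with $C\theta(C_0+1)\le1/4$. As long as $\|H(z)\|\le C_0$,

$$\|H(z^+)\|\le(1-\theta/2)\|H(z)\|+3\theta\eta .$$

The bound $C_0$ is therefore preserved, and $\|H(z)\|\le7\eta$ after $O(\Lambda)$ steps. Put $T_\varepsilon=U(z)$. By (6) and Lemma 6, $\|T-T_\varepsilon\|_{H^1}\le C\eta\le\varepsilon$.

Each step needs $D+1$ evaluations of $U$ and $O(D^3)$ further operations. By Lemma 7, the total is at most $K\mathcal N$ after enlarging the constant in $\mathcal N$.

For the maximum norm, (4) gives $\|T-\Pi_kT_\varepsilon\|_\infty\le C2^{-\alpha k}+C2^{dk/2}\eta$. Choose $k=O(\Lambda)$ to make the first term at most $\varepsilon/2$. Then choose $\eta$ small enough for the second term as well, which still allows $\eta=2^{-O(\Lambda)}$. ∎

## 6. Limits of upscaling

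We now show that the exponent in Theorem 1 cannot be lowered over its full class of inputs. A single material suffices.

Take $\Omega=(0,1)^d$, $\Gamma_D=\partial\Omega$, $g=1$ and $M=1$. Fix a law satisfying (2) with $\kappa(T)=T^{-1}I$ on $[1,3]$. If $w$ vanishes on the boundary and $0\le w\le1$, then the load $F=\nabla w$ produces the temperature $T=e^w$.

Let $\psi$ be the multilinear hat function on the unit cube with value 1 at its center and 0 on its boundary. Then $\int\psi^j=(j+1)^{-d}$. On each cube $Q$ of a chosen level, we use

$$w=\tau\,\psi_Q\sum_is_i(Q),\qquad s_i(Q)\in\{0,1\}, \tag{12}$$

where $\psi_Q$ is $\psi$ rescaled to $Q$.

**Theorem 2.** *In this setting the following hold.*

*(a) Let $\varepsilon$ be small and $\log(1/\varepsilon)\le r\le\varepsilon^{-1/5}$. There is a load $F$ of width at most $r$ and depth $O(\Lambda)$, with $\|F\|_\infty\le1$, such that every block network within $\varepsilon$ of $T$ in $L^2$ has width at least*

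$$\exp\Big(c\sqrt{\Lambda\log(r\Lambda)}\Big).$$

*(b) Assume the exponential time hypothesis. No deterministic algorithm computes $\int_\Omega T$ to within $\varepsilon$, for all such problems with rational network entries, in a number of bit operations bounded by a polynomial in the input length times $\exp\big(o(\sqrt{\Lambda\log(r\Lambda)})\big)$.*

*Proof of (a).* Put

$$b=\Big\lfloor\tfrac12\log r\Big\rfloor,\qquad q=2^b,\qquad j=\Big\lfloor\sqrt{\log(1/\varepsilon)/(10b)}\Big\rfloor,\qquad \nu=jb .$$

The assumptions give $j\ge1$, $jq\le r$, $2^{-10j\nu}\ge\varepsilon$ and $\nu\ge c\sqrt{\Lambda\log(r\Lambda)}$.

The first coordinate index of a level-$2\nu$ cube has $2\nu$ binary digits. Read its two halves as words $\beta,\beta'\in\{0,\dots,q-1\}^j$. In (12), let $s_i(Q)=1$ exactly when $\beta_i=\beta_i'$, for $1\le i\le j$, and take $\tau=2^{-4\nu}$.

Each $s_i$ has a network of width $q$, which stores $\beta_i$ and then compares it digit by digit. So $F$ has depth $2\nu+1$ and width at most $\max(jq,2^d)\le r$. For small $\varepsilon$, both $w$ and $|F|$ are at most 1.

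Consider the level-$2\nu$ cubes $Q_{\beta\beta'}$ whose other coordinate indices are zero. Evaluate $T$ at the point with relative position $y$ in each of them. The resulting $2^\nu\times2^\nu$ matrix is the Kronecker power

$$\Big(\mathbf 1\mathbf 1^{\mathsf T}+(e^{\tau\psi(y)}-1)I_q\Big)^{\otimes j}.$$

Its smallest singular value is at least $(\tau\psi(y))^j$.

For a network $\widetilde T$ of width less than $2^\nu$, the corresponding matrix is singular. Indeed, row $\beta$ depends linearly on the state of the level-$\nu$ cube indexed by $\beta$. The Frobenius distance between the two matrices is therefore at least $(\tau\psi(y))^j$. Squaring and integrating over $y$ gives

$$\|T-\widetilde T\|_2\ge2^{-d\nu}\,\tau^j\,(2j+1)^{-d/2}>2^{-10j\nu}\ge\varepsilon .$$

*Proof of (b).* By the sparsification lemma [24], the hypothesis implies that for some $C_0$, satisfiability of 3-CNF formulas with $\nu$ variables and at most $C_0\nu$ clauses cannot be decided in time $2^{o(\nu)}$.

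Split the clauses into $j=\lceil C_0\nu/b\rceil$ groups of at most $b=\lceil\log\nu\rceil$ clauses. Read the first coordinate index of a level-$\nu$ cube $Q$ as a truth assignment. Let $s_i(Q)=1$ when this assignment satisfies group $i$. A network of width $2^b$ computes $s_i$ by recording which clauses of the group are already satisfied.

For $\mathcal I\subset\{1,\dots,j\}$, define $w_{\mathcal I}$ by (12), summing over $i\in\mathcal I$ and taking $\tau=2^{-2\nu}$. For large $\nu$ these give admissible loads of width $r=O(\nu^2)$. Inclusion–exclusion gives

$$\sum_{\mathcal I}(-1)^{j-|\mathcal I|}\int_\Omega e^{w_{\mathcal I}}=\sum_Q\int_Q\prod_{i=1}^j\big(e^{\tau\psi_Qs_i(Q)}-1\big).$$

This is zero if the formula is unsatisfiable. Otherwise it is at least $2^{-\nu}\tau^j(j+1)^{-d}\ge2^{-6j\nu}$.

Hence $2^j=2^{o(\nu)}$ mean temperatures, each computed to within $\varepsilon=2^{-8j\nu}$, decide satisfiability. Here $\Lambda=O(\nu^2/\log\nu)$ and $\log(r\Lambda)=O(\log\nu)$, so $\sqrt{\Lambda\log(r\Lambda)}=O(\nu)$. An algorithm as in (b) would thus decide satisfiability in time $2^{o(\nu)}$. ∎

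For $r=\lceil\log(1/\varepsilon)\rceil$, Theorems 1 and 2(a) show that the worst-case width is

$$\exp\Big(\Theta\big(\sqrt{\log(1/\varepsilon)\log\log(1/\varepsilon)}\big)\Big).$$

Part (b) does not depend on the representation, so it also applies to solvers with nonlinear learned blocks, when their training time is counted.

## 7. Conclusion

In this work, we showed that nonlinear composites can be upscaled to any accuracy at a cost linear in the number of levels. The error bound is uniform in the depth, and the cost is subpolynomial in $1/\varepsilon$. The result covers 2D and 3D bodies with mixed boundary conditions and loads of any fixed magnitude. It supplies the error control left open in [3], for a scheme whose blocks are computed rather than trained and whose width grows with the requested accuracy.

The result has several limits. The upper bound counts exact operations, and rounding errors are not analyzed; Theorem 2(a) matches it in that model, while Theorem 2(b) concerns bit operations. The constants depend on the contrast, the load magnitude and the macroscopic shape, and they may be large. The blocks are rebuilt for each load, at the stated cost. A fully random microstructure has $M$ comparable to its number of cells and gains nothing. Finally, the lower bounds use loads whose width grows with the accuracy. Whether a polylogarithmic cost in $1/\varepsilon$ is possible for bounded $M$ and $r$ remains open.

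**Data availability**

This work is theoretical. No data were generated and no simulations were run.
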